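\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{unnumberedtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem*{unnumbereddefinition}{Definition}

\newcommand{\Strat}{\mathbf{Strat}}
\newcommand{\Dbl}{\mathbf{Dbl}}
\newcommand{\LDbl}{\mathbf{LDbl}}
\newcommand{\coCart}{\mathbf{coCart}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\Fin}{\mathrm{Fin}_*}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\bE}{\mathbb E}
\newcommand{\bX}{\mathbb X}
\newcommand{\bT}{\mathbb T}
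\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\pp}{\mathbin{\square}}
\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Stair}{Stair}
\DeclareMathOperator{\Dec}{Dec}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\LFib}{LFib}
\DeclareMathOperator{\CMon}{CMon}
\DeclareMathOperator{\SM}{SM}
\DeclareMathOperator{\RMap}{\mathbf{R}Map}

\title{Left double fibrations and coCartesian fibrations of $(\infty,n)$-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dutta defined symmetric monoidal $(\infty,n)$-categories as special left double fibrations and, for $n=1$, related them to special coCartesian fibrations by a Quillen equivalence. We prove this comparison for all $0\leq n\leq\infty$ and over every simplicial set, using complicial sets as the model. For this we construct a coCartesian model structure on stratified sets, and we show that the staircase and the coCartesian strings are the right adjoints of mutually inverse Quillen equivalences. We also determine the models of $(\infty,n)$-categories in which Dutta's definition gives the intended homotopy theory: they are those in which the countably infinite coproduct of terminal objects is a homotopy coproduct. This condition does not follow from the original hypotheses.
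\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\subsection*{Symmetric monoidal structures as fibrations}
A symmetric monoidal $(\infty,n)$-category is a commutative monoid in $(\infty,n)$-categories, i.e., a diagram on the category $\Fin$ of finite pointed sets that satisfies Segal's condition. Such diagrams are usually easier to write down as fibrations. For $n=1$, Lurie uses coCartesian fibrations over the nerve of $\Fin$ \cite{HA}. For general $n$, Dutta \cite{Dut26} proposes \emph{special left double fibrations}. These are simplicial objects over the nerve of $\Fin$, in a model category of $(\infty,n)$-categories, whose simplices are determined by their initial vertex and their image in $\Fin$, and whose fibers satisfy Segal's condition.

The main theorem of \cite{Dut26} is an explicit Quillen equivalence between the two descriptions when $n=1$. For $n>1$, a comparison with commutative monoids is formulated as an expectation in \cite[\S2.2]{Dut26}. This leaves two questions. Does the Quillen equivalence extend to every $n$? Is the definition correct in every model in which it is stated? We answer the first positively and the second negatively, with an exact criterion.

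\subsection*{CoCartesian fibrations of complicial sets}
The first question calls for a model category of coCartesian fibrations with fibers $(\infty,n)$-categories. We build it from stratified sets, which carry a model structure for $n$-complicial sets \cite{Ver08,OR20}. Thin edges play the role of coCartesian edges.

\begin{unnumbereddefinition}
Let $B$ be a simplicial set. A \emph{coCartesian $n$-fibration} over $B$ is a map of stratified sets $X\to B^\sharp$ whose fibers are $n$-complicial sets and which has the right lifting property against the complicial horn and thinness extensions of index $k$ and dimension $q$, for $0\leq k<q$.
\end{unnumbereddefinition}

For $n=0$ these are the left fibrations, and for $n=1$ they are the naturally marked coCartesian fibrations; see Proposition~\ref{prop:classical}.

\subsection*{Overview of the results}
We prove as Theorems~\ref{thm:main} and~\ref{thm:special} that:

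\begin{unnumberedtheorem}
Let $0\leq n\leq\infty$ and let $B$ be any simplicial set. The coCartesian $n$-fibrations over $B$ are the fibrant objects of a model structure $\coCart(B)$. It is related to the model structure $\LDbl(B)$ for left double $(\infty,n)$-fibrations by mutually inverse Quillen equivalences
\[
\Diag:\LDbl(B)\rightleftarrows\coCart(B):\Int,
\qquad
\Dec:\coCart(B)\rightleftarrows\LDbl(B):\Stair.
\]
For $B=N\Fin$, both induce Quillen equivalences between the model structures for special fibrations, and these present the commutative monoids in $(\infty,n)$-categories.
\end{unnumberedtheorem}

Here $\Int$ is the functor of coCartesian strings and $\Stair$ is the staircase. For $n=1$ and $B$ a nerve, the first adjunction is that of \cite{Dut26}, with $1$-complicial sets in place of quasi-categories. The theorem also applies to $\mathcal O$-monoidal structures for every $\infty$-operad $\mathcal O$, and the first adjunction is enriched over $(\infty,n)$-categories.

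Concerning the second question, we prove as Theorem~\ref{thm:models} and Example~\ref{ex:counter} that:

\begin{unnumberedtheorem}
Let $\mathbf M$ be a model of $(\infty,n)$-categories satisfying the standing hypothesis of \cite[\S2]{Dut26}. Straightening is an equivalence from special left double fibrations in $\mathbf M$ to commutative monoids in $(\infty,n)$-categories if and only if the coproduct $\coprod_{\mathbb N}[0]$ of terminal objects of $\mathbf M$ is a homotopy coproduct. For every $n$, there is a left proper combinatorial such model in which all special left double fibrations are trivial.
\end{unnumberedtheorem}

The criterion holds whenever the terminal object is cofibrant, and hence in all the models listed in \cite{Dut26}.

\subsection*{Relation to other work}
At the level of $\infty$-categories, straightening for coCartesian fibrations is due to Nuiten \cite{Nui} for finite $n$ and to Loubaton \cite{Lou24} for $n=\infty$; see \cite[\S2]{HN26} for the symmetric monoidal case. Left double fibrations in simplicial presheaf models are straightened in \cite{Ras21,MRR23}. We do not claim these equivalences of homotopy theories as new, and we do not use them or compare our functors with theirs.

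Model structures for fibrations with coCartesian lifts are due to Joyal and Lurie for $n\leq1$ \cite{HTT}, and to Abell\'an and Stern for $n=2$ \cite{AS}. Left complicial fibrations were introduced by Verity \cite{Ver08}, and Grothendieck fibrations of complicial sets are studied by Loubaton \cite[\S5]{Lou22a} using bimarked simplicial sets. To our knowledge, the model structure $\coCart(B)$ and its Quillen equivalences are new for $3\leq n\leq\infty$.

The functors $\Diag$, $\Int$ and $\Stair$ are stratified versions of those in \cite{Dut26}. The last one is the total simplicial set of Artin and Mazur, with left adjoint the total d\'ecalage; see \cite{Ste12}. The proof in \cite{Dut26} rests on Lurie's model structure and on a theorem of Stevenson comparing the diagonal with the total simplicial set in the Joyal model structure, both of which are specific to $n=1$. We instead create the model structure along the d\'ecalage and identify its fibrant objects by a retract argument. The strategy of composing left Quillen functors in both directions follows Heuts and Moerdijk \cite{HM15}, and the passage to diagrams follows Stevenson \cite{Ste17}.

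\subsection*{Organization of the paper}
Section~\ref{sec:prelim} contains background on complicial sets. Sections~\ref{sec:ldbl} and~\ref{sec:cocart} introduce the two kinds of fibrations and the functors between them. The Quillen equivalences are proved in Section~\ref{sec:comparison}, with one combinatorial lemma deferred to Appendix~\ref{app}. Section~\ref{sec:models} treats general models.

\section{General preliminaries}\label{sec:prelim}

In this section, we recall complicial sets and prove two lemmas on lifting properties. We fix $0\leq n\leq\infty$ throughout.

\subsection{Complicial sets}\label{subsec:complicial}
A \emph{stratified set} is a simplicial set with a set of \emph{thin} simplices of positive dimension, containing the degenerate ones. Maps preserve thinness, and a simplex of a product is thin if both of its components are. The resulting category $\Strat$ is locally presentable and cartesian closed. A simplicial set $K$ is regarded as a stratified set in which only degenerate simplices are thin, while in $K^\sharp$ all simplices of positive dimension are thin. We write $\Delta[q]_t$ for $\Delta[q]$ with its top simplex made thin, $\Delta[i,j]$ for the face with vertices $i,\dots,j$, and $I=\Delta[1]^\sharp$. Subcomplexes carry the inherited stratification, and $\pp$ denotes the pushout-product. The monomorphisms are generated by the maps $\partial\Delta[q]\to\Delta[q]$ and $\Delta[q]\to\Delta[q]_t$.

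In $\Delta^k[q]$, a nondegenerate face is thin if it contains $\{k-1,k,k+1\}\cap[q]$. We obtain $\Delta^k[q]'$ by also making the $(k-1)$-st and $(k+1)$-st faces thin, when they exist, and $\Delta^k[q]''$ by further making the $k$-th face thin. In $\Delta[3]_{\mathrm{eq}}$, the thin nondegenerate simplices are the edges $02$ and $13$ and those of dimension at least $2$. The \emph{elementary anodyne extensions} are:
\begin{enumerate}
\item[(a)] $\Lambda^k[q]\to\Delta^k[q]$, for $q\geq1$ and $0\leq k\leq q$;
\item[(b)] $\Delta^k[q]'\to\Delta^k[q]''$, for $q\geq2$ and $0\leq k\leq q$;
\item[(c)] $\Delta[q]\to\Delta[q]_t$, for $q>n$;
\item[(d)] $\Delta[l]\star\Delta[3]_{\mathrm{eq}}\to\Delta[l]\star\Delta[3]^\sharp$, for $l\geq-1$.
\end{enumerate}
An \emph{$n$-complicial set} is a stratified set with the extension property against these maps. By \cite{Ver08} and \cite[Theorem~A]{OR20}, which includes the case $n=\infty$, there is a cartesian combinatorial model structure $\Strat_n$ whose cofibrations are the monomorphisms and whose fibrant objects are the $n$-complicial sets. The maps (a)--(d) are trivial cofibrations in it.

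The maps (a)--(d) have connected source and target, so coproducts of fibrant objects are fibrant. Mapping into discrete objects shows that weak equivalences are bijective on connected components. It follows that maps between discrete objects are fibrations, and that a coproduct of maps is a weak equivalence if and only if each summand is one.

We write $\mathbf M[W^{-1}]$ for the $\infty$-category underlying a model category $\mathbf M$. Its formation commutes with taking diagrams on a small category and with slicing over a fibrant object \cite[Theorem~7.9.8 and Corollary~7.6.13]{Cis19}. We put $\Cat_n=\Strat_n[W^{-1}]$, which is the usual $\infty$-category of $(\infty,n)$-categories by \cite{Lou22b}.

\subsection{Left anodyne maps}
A map is \emph{left anodyne} if it lies in the saturated class generated by the maps (a) and (b) with $k<q$. A \emph{left complicial fibration} is a map with the right lifting property against left anodyne maps. The next lemma is standard; compare the results on products in \cite{Ver08}.

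\begin{lemma}\label{lem:anodyne}
Let $i:K\to L$ be a monomorphism of stratified sets.
\begin{enumerate}
\item The map $(\{0\}\to I)\pp i$ is left anodyne.
\item Suppose that $H:L\times I\to L$ restricts to maps $K\times I\to K$ and $L\times\{0\}\to K$, and to the identity on $L\times\{1\}$. Then $i\pp j$ is left anodyne for every monomorphism $j$. In particular, $i$ is left anodyne.
\item The map $(\{0\}\to\Delta[m]^\sharp)\pp i$ is left anodyne for every $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), we may assume that $i$ is a generating monomorphism. Let $\tau_k$ be the simplex $(0,0),\dots,(k,0),(k,1),\dots,(q,1)$ of $\Delta[q]\times I$. Every face of $\tau_k$ containing its vertices $k$ and $k+1$ is thin. For $i:\partial\Delta[q]\to\Delta[q]$, attach $\tau_q,\dots,\tau_0$ in this order, using $\Lambda^k[q+1]\to\Delta^k[q+1]$ for $\tau_k$. For $i:\Delta[q]\to\Delta[q]_t$, we must make the simplices $d_k\tau_k$ thin. The face $d_{q+1}\tau_q=\Delta[q]\times\{0\}$ is thin and $d_{k+1}\tau_k=d_{k+1}\tau_{k+1}$ for $k<q$, so this is achieved by the extensions (b), in the same order.

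In (2), the inclusion of $L\times\{1\}$ and the map $H$ exhibit $i$ as a retract of $(\{0\}\to I)\pp i$. Hence $i\pp j$ is a retract of $(\{0\}\to I)\pp(i\pp j)$. For (3), apply (2) with $H(x,0)=0$ and $H(x,1)=x$.
\end{proof}

\begin{lemma}\label{lem:path}
Let $f:Y\to Z$ be a map between $n$-complicial sets with the right lifting property against $(\{0\}\to I)\pp i$ for all monomorphisms $i$. Then $f$ is a fibration in $\Strat_n$.
\end{lemma}

\begin{proof}
Form $N=Y\times_ZZ^I$ using evaluation at $0$. Since $Y$ and $Z$ are fibrant, evaluation at $1$ is a fibration $N\to Z$. By hypothesis, $Y^I\to N$ is a trivial fibration, so it has a section $s$ that extends the inclusion of constant paths along the monomorphism $Y\to N$. Then $\mathrm{ev}_1s:N\to Y$ exhibits $f$ as a retract of $N\to Z$.
\end{proof}

\section{Left double fibrations over a simplicial set}\label{sec:ldbl}

In this section, we set up left double fibrations in $\Strat_n$ over a simplicial set $B$ and identify their homotopy theory.

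\subsection{The model structure}
For a simplicial set $K$ and a stratified set $A$, let $K\boxtimes A$ be the simplicial object of $\Strat$ with $(K\boxtimes A)_m=\coprod_{K_m}A$. Put $B^h=B\boxtimes\Delta[0]$. For a simplicial object $\bX$, we write $\bX_{m,r}=(\bX_m)_r$, and call $m$ the \emph{horizontal} and $r$ the \emph{vertical} degree.

Let $\Dbl(B)$ be the category of simplicial objects of $\Strat_n$ over $B^h$, with the slice Reedy model structure. Latching objects are computed on underlying bisimplicial sets, so the cofibrations are the monomorphisms. The object $B^h$ is Reedy fibrant, as its matching maps are maps of discrete objects.

Given $\bE$ in $\Dbl(B)$ and a simplicial set $K$ over $B$, define the stratified set $\bE(K)$ by
\[
\Hom(A,\bE(K))=\Hom_{/B^h}(K\boxtimes A,\bE).
\]
This is the fixed-shape fiber of \cite[\S1.5]{Dut26}. The object $\bE$ is fibrant if and only if $\bE(\Delta[m])\to\bE(\partial\Delta[m])$ is a fibration for every simplex $\Delta[m]\to B$. In that case $\bE(K)$ is fibrant and
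\begin{equation}\label{eq:rmap}
\RMap(K\boxtimes A,\bE)\simeq\RMap(A,\bE(K)).
\end{equation}

\begin{definition}[{cf.\ \cite[\S\S2.1 and~2.3]{Dut26}}]
A \emph{left double $(\infty,n)$-fibration} over $B$ is a fibrant object $\bE$ of $\Dbl(B)$ such that $\bE(\Delta[m])\to\bE(\Delta\{0\})$ is a weak equivalence for every simplex $\Delta[m]\to B$.
\end{definition}

Let $\LDbl(B)$ be the left Bousfield localization of $\Dbl(B)$ at the maps $\Delta\{0\}\boxtimes A\to\Delta[m]\boxtimes A$, where $\Delta[m]$ ranges over the simplices of $B$ and $A$ over a set of homotopy generators of $\Strat_n$. It is left proper and combinatorial. By \eqref{eq:rmap}, its fibrant objects are the left double $(\infty,n)$-fibrations, as in \cite[\S1.5]{Dut26}.

\subsection{Straightening}
For a simplicial object $\mathbb B$ of $\Cat_n$, let $\LFib(\mathbb B)\subseteq\Fun(\Delta^\op,\Cat_n)_{/\mathbb B}$ be the full subcategory of those $\bE$ for which all the initial vertex maps $\bE_m\to\bE_0\times_{\mathbb B_0}\mathbb B_m$ are equivalences. Regarding sets as discrete objects, we have $\LDbl(B)[W^{-1}]\simeq\LFib(B)$.

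\begin{proposition}\label{prop:straight}
There is an equivalence $\St:\LFib(B)\to\Fun(B,\Cat_n)$, natural in $B$, such that the diagram of fibers $\sigma\mapsto\bE_m\times_{B_m}\{\sigma\}$ is the composite of $\St\bE$ with the initial vertex map $N(\Delta/B)^\op\to B$.
\end{proposition}

\begin{proof}
Taking fibers is an equivalence of categories $\Dbl(B)\simeq\Strat^{(\Delta/B)^\op}$ which preserves and reflects levelwise weak equivalences. Hence $\Fun(\Delta^\op,\Cat_n)_{/B}\simeq\Fun((\Delta/B)^\op,\Cat_n)$. Under this equivalence, $\LFib(B)$ consists of the functors inverting all maps of simplices that preserve the initial vertex. By a theorem of Joyal, in the form dual to \cite[Theorem~1.3]{Ste17}, the initial vertex map exhibits $B$ as the localization of $(\Delta/B)^\op$ at these maps.
\end{proof}

We call an edge of $B$ \emph{invertible} if it is so in the fundamental category of $B$.

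\begin{corollary}\label{cor:acyclic}
Let $\theta:\Delta[p]\to\Delta[q]$ be a map over $B$ such that the edge $0\to\theta(0)$ is invertible in $B$. Then $\theta\boxtimes A$ is a weak equivalence in $\LDbl(B)$ for every stratified set $A$.
\end{corollary}

\begin{proof}
For a left double fibration $\bE$, the map $\bE(\Delta[q])\to\bE(\Delta[p])$ is the value of $\St\bE$ on this edge. Now apply \eqref{eq:rmap}.
\end{proof}

\begin{lemma}\label{lem:cells}
Let $\eta$ be a natural transformation between functors to $\LDbl(B)$ that preserve colimits and monomorphisms. Then $\eta$ is an objectwise weak equivalence in each of the following cases.
\begin{enumerate}
\item The source is a slice of $\Strat$, and $\eta$ is a weak equivalence on all objects $\Delta[p]$ and $\Delta[p]_t$ of the slice.
\item The source is $\Dbl(B)$, and $\eta$ is a weak equivalence on all objects $\Delta[m]\boxtimes A$, for $\Delta[m]\to B$.
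\end{enumerate}
\end{lemma}

\begin{proof}
Every object of $\LDbl(B)$ is cofibrant. So the class of objects on which $\eta$ is a weak equivalence is closed under coproducts, pushouts along monomorphisms, and sequential colimits of monomorphisms. In (1), induct over skeleta and then attach the maps $\Delta[p]\to\Delta[p]_t$. In (2), induction over the skeleta of $K$ gives all objects $K\boxtimes A$. The $m$-th horizontal skeleton of any object arises from the previous one by attaching maps $\partial\Delta[m]\boxtimes A\cup\Delta[m]\boxtimes A'\to\Delta[m]\boxtimes A$, with $A'\to A$ a monomorphism, which gives the general case.
\end{proof}

\section{CoCartesian fibrations of complicial sets}\label{sec:cocart}

In this section, we define the two adjunctions between $\Dbl(B)$ and $\Strat_{/B^\sharp}$, and we study their effect on fibrations and anodyne maps.

\begin{definition}
A \emph{coCartesian $n$-fibration} over $B$ is a left complicial fibration $X\to B^\sharp$ whose fibers $X_b$ are $n$-complicial sets.
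\end{definition}

\subsection{The diagonal and coCartesian strings}

\begin{construction}
For $\bX$ in $\Dbl(B)$, let $\Diag\bX$ be the stratified set over $B^\sharp$ with $q$-simplices $\bX_{q,q}$, a simplex being thin if it is thin in $\bX_q$. Equivalently, $\Diag\bX=\int^{[m]}\Delta[m]^\sharp\times\bX_m$, and $\Diag(K\boxtimes A)=K^\sharp\times A$.

For $X$ over $B^\sharp$ and a simplicial set $K$ over $B$, define $X(K)$ by $\Hom(A,X(K))=\Hom_{/B^\sharp}(K^\sharp\times A,X)$. The right adjoint of $\Diag$ is the functor of \emph{coCartesian strings}
\[
(\Int X)_m=\coprod_{\Delta[m]\to B}X(\Delta[m]),
\]
and by adjunction $(\Int X)(K)=X(K)$.
\end{construction}

\begin{proposition}\label{prop:int}
If $X$ is a coCartesian $n$-fibration, then $\Int X$ is a left double $(\infty,n)$-fibration.
\end{proposition}

\begin{proof}
For a simplex $\sigma:\Delta[m]\to B$, the map $X(\Delta[m])\to X_{\sigma(0)}$ is a trivial fibration by Lemma~\ref{lem:anodyne}(3). In particular, $X(\Delta[m])$ is fibrant. We show by induction on $m$ that $f:X(\Delta[m])\to X(\partial\Delta[m])$ is a fibration. The map $X(\partial\Delta[m])\to X(\varnothing)=\Delta[0]$ is a finite composite of pullbacks of such maps in lower dimensions, so $X(\partial\Delta[m])$ is fibrant. By adjunction and Lemma~\ref{lem:anodyne}(1), the map $f$ has the right lifting property against all maps $(\{0\}\to I)\pp i$ with $i$ a monomorphism. Hence Lemma~\ref{lem:path} applies.
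\end{proof}

\subsection{The staircase and the d\'ecalage}

\begin{construction}
For $\bX$ in $\Dbl(B)$, a $q$-simplex of the \emph{staircase} $\Stair\bX$ is a map of bisimplicial sets
\[
\bigcup_{j=0}^q\Delta[j,q]\boxtimes\Delta[0,j]\longrightarrow\bX,
\]
i.e., a tuple of elements $\xi_j\in\bX_{q-j,j}$ with $d_0^h\xi_{j-1}=d_j^v\xi_j$. We declare it \emph{thin} if $\xi_q$ is thin in $\bX_0$. Since $\Stair B^h=B^\sharp$, this defines a functor to $\Strat_{/B^\sharp}$.

On underlying simplicial sets, the left adjoint of $\Stair$ is the total d\'ecalage $(\Dec X)_{m,r}=X_{r+1+m}$; see \cite{Ste12}. Vertical operators act on the first $r+1$ vertices, horizontal operators act on the last $m+1$, and the unit sends $y\in X_q$ to $(s_jy)_{j=0}^q$. Hence the left adjoint of $\Stair$ on stratified sets is obtained by declaring thin, in $(\Dec X)_m$, the vertically degenerate simplices and the simplices $s_r^{m+1}y$ with $y\in X_r$ thin. The map $\Dec X\to B^h$ takes the last $m+1$ vertices of a simplex and projects to $B$.
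\end{construction}

Both $\Diag$ and $\Dec$ preserve colimits and monomorphisms. There is a natural map of stratified sets
\[
\psi:\Diag\bX\longrightarrow\Stair\bX,\qquad z\longmapsto\bigl(z|_{[j,q]\times[0,j]}\bigr)_{j=0}^q,
\]
whose adjuncts we denote by $\varepsilon:\Dec\Diag\bX\to\bX$ and $\chi:\bX\to\Int\Stair\bX$.

\subsection{The d\'ecalage over a simplex}
Fix a simplex $\sigma:\Delta[q]\to B$. Let $J\subseteq[q]$ consist of $q$ and of those $j<q$ for which $\sigma(j\to j+1)$ is not invertible. Put
\[
b(i)=\min\{j\in J\mid j\geq i\},\qquad a(j)=\min\{i\mid b(i)\geq j\}.
\]
Then $j\leq b(i)$ if and only if $a(j)\leq i$. Moreover, $a(j)\leq j$ and the edge $\sigma(a(j)\to j)$ is invertible.

For a stratified set $L$ over $\Delta[q]^\sharp$, let $L_{\leq j}$ be the preimage of $\Delta[0,j]$. Define $\bT L\subseteq\Delta[q]\boxtimes L$ by
\[
(\bT L)_m=\coprod_{\alpha:[m]\to[q]}L_{\leq b(\alpha(0))}.
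\]
There is a natural map $\Dec L\to\bT L$ over $B^h$. It sends $x\in L_{r+1+m}$ to its front $r$-face, placed in the summand indexed by the image of its back $m$-face.

\begin{proposition}\label{prop:dec}
The map $\Dec L\to\bT L$ is a weak equivalence in $\LDbl(B)$.
\end{proposition}

\begin{proof}
The functor $\bT$ preserves colimits and monomorphisms. By Lemma~\ref{lem:cells}, we may assume that $L$ is $\Delta[p]$ or $\Delta[p]_t$, lying over $\Delta[q]$ by a map $\theta$. Put $H_j=\Delta[j,p]$ and $H_j'=\Delta[a\theta(j),q]$. Then
\[
\Dec\Delta[p]=\bigcup_{j=0}^pH_j\boxtimes\Delta[0,j],
\qquad
\bT\Delta[p]=\bigcup_{j=0}^pH_j'\boxtimes\Delta[0,j],
\]
and the comparison map is induced by the maps $\theta:H_j\to H_j'$. Each of these satisfies the hypothesis of Corollary~\ref{cor:acyclic}.

The sequence $H_j$ is decreasing, so the first union is built from $\varnothing$ by successive pushouts of the monomorphisms $H_j\boxtimes(\Delta[0,j-1]\to\Delta[0,j])$. The second is built in the same way from the $H'_j$. For $\Delta[p]_t$ there is one further pushout on each side, of $H_p\boxtimes(\Delta[p]\to\Delta[p]_t)$ and of $H_p'\boxtimes(\Delta[p]\to\Delta[p]_t)$ respectively. The result follows from the gluing lemma.
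\end{proof}

\begin{corollary}\label{cor:criterion}
Let $f:K\to L$ be a map over $\Delta[q]^\sharp$ such that $K_{\leq j}\to L_{\leq j}$ is a weak equivalence in $\Strat_n$ for every $j\in J$. Then $\Dec f$ is a weak equivalence in $\LDbl(B)$. In particular, $\Dec$ sends the following maps to weak equivalences:
\begin{enumerate}
\item weak equivalences of $\Strat_n$ lying over a vertex of $B$;
\item left anodyne maps over $B^\sharp$.
\end{enumerate}
\end{corollary}

\begin{proof}
The map $\bT f$ is a levelwise weak equivalence, which proves the first assertion. Statement (1) is the case $q=0$. For (2), it suffices to treat the maps (a) and (b) with $k<q$. These are weak equivalences in $\Strat_n$. They restrict to isomorphisms over $\Delta[0,j]$ for $j<q$, since the $k$-th face contains the vertex $q$.
\end{proof}

\section{Comparison of the two descriptions}\label{sec:comparison}

In this section, we compute the two composites of the adjunctions. We then deduce the existence of the coCartesian model structure together with the Quillen equivalences.

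\subsection{The two round trips}

\begin{proposition}\label{prop:first}
For every $\bX$ in $\Dbl(B)$, the map $\varepsilon:\Dec\Diag\bX\to\bX$ is a weak equivalence in $\LDbl(B)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:cells}, we may assume that $\bX=\Delta[m]\boxtimes A$. The inclusion $\Delta\{0\}\boxtimes A\to\Delta[m]\boxtimes A$ is a weak equivalence by Corollary~\ref{cor:acyclic}. Its diagonal $\{0\}\times A\to\Delta[m]^\sharp\times A$ is left anodyne by Lemma~\ref{lem:anodyne}(3), so $\Dec$ sends it to a weak equivalence by Corollary~\ref{cor:criterion}. We may therefore assume that $m=0$. Then $\varepsilon$ is the front face map $\Dec A\to\Delta[0]\boxtimes A$, which is the map of Proposition~\ref{prop:dec} for $q=0$.
\end{proof}

For the other composite, let $\cP[q]$ be the nerve of the poset
\[
\{(v,h)\mid0\leq v\leq h\leq q\},
\]
in which a simplex is thin if its sequence of $v$-coordinates is degenerate. We call a $q$-simplex of $\cP[q]$ \emph{full} if its $v$-coordinates are $0,1,\dots,q$. There are three relevant subcomplexes:
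\begin{itemize}
\item the diagonal $\Delta[q]$, spanned by the vertices $(i,i)$;
\item $\cE[q]=\Diag\Dec\Delta[q]$, consisting of the chains $(v_0,h_0)\leq\dots\leq(v_p,h_p)$ with $v_p\leq h_0$;
\item $\partial\cP[q]$, consisting of the chains whose coordinates, taken all together, omit an element of $[q]$.
\end{itemize}
The last one is the union of the images of $\cP[q-1]$ under the coface maps, and two such images meet in the corresponding image of $\cP[q-2]$. The object $\Diag\Dec\Delta[q]_t$ is obtained from $\cE[q]$ by making thin the full simplex with all $h_i=q$.

\begin{lemma}\label{lem:matching}
The inclusion $\cE[q]\cup\partial\cP[q]\to\cP[q]$ is left anodyne.
\end{lemma}

We prove this lemma in Appendix~\ref{app}.

\begin{construction}
For $\pi:X\to B^\sharp$, let $QX$ be the following stratified set over $B^\sharp$. A $q$-simplex is a pair $(\sigma,g)$ of a simplex $\sigma\in B_q$ and a map $g:\cP[q]\to X$ with $\pi g=\sigma h$, where $h:\cP[q]\to\Delta[q]^\sharp$ is the second coordinate. It is thin if $g$ sends all full simplices to thin simplices. Restriction to $\Delta[q]$ and to $\cE[q]$ defines natural maps over $B^\sharp$
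\begin{equation}\label{eq:zigzag}
X\longleftarrow QX\longrightarrow\Stair\Int X.
\end{equation}
\end{construction}

\begin{proposition}\label{prop:second}
If $X\to B^\sharp$ is a left complicial fibration, then both maps in \eqref{eq:zigzag} are trivial fibrations of stratified sets.
\end{proposition}

\begin{proof}
A lifting problem against $\partial\Delta[q]\to\Delta[q]$ amounts to extending a map to $X$, over $B^\sharp$, along
\[
\Delta[q]\cup\partial\cP[q]\to\cP[q]\qquad\text{or}\qquad\cE[q]\cup\partial\cP[q]\to\cP[q],
\]
respectively. The second inclusion is left anodyne by Lemma~\ref{lem:matching}. The first is left anodyne by Lemma~\ref{lem:anodyne}(2), applied to the homotopy with $H((v,h),0)=(v,v)$ and $H((v,h),1)=(v,h)$. This homotopy preserves the $v$-coordinate, and hence thinness, and it preserves both $\Delta[q]$ and $\partial\cP[q]$.

It remains to show that both maps reflect thinness. For this it is enough to prove that if $g:\cP[q]\to X$ sends one full simplex to a thin simplex, then it does so for all of them. A full simplex is given by a sequence $h_0\leq\dots\leq h_q=q$ with $h_i\geq i$. Unless the sequence is constant, there is an $i<q$ with $h_i<h_{i+1}$. Consider the $(q+1)$-simplex
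\[
\rho=\bigl((0,h_0),\dots,(i,h_i),(i,h_i+1),(i+1,h_{i+1}),\dots,(q,q)\bigr).
\]
Every face of $\rho$ containing its vertices $i$ and $i+1$ is thin. By the extensions (b) in dimension $q+1$ with $k=i$ and $k=i+1$, the simplex $g(d_i\rho)$ is thin if and only if $g(d_{i+1}\rho)$ is thin. So replacing $h_i$ by $h_i+1$ does not affect thinness of the image, and these moves connect every full simplex to the one with constant sequence.
\end{proof}

\subsection{The Quillen equivalences}

\begin{theorem}\label{thm:main}
Let $0\leq n\leq\infty$ and let $B$ be a simplicial set.
\begin{enumerate}
\item There is a left proper combinatorial model structure $\coCart(B)$ on $\Strat_{/B^\sharp}$ whose cofibrations are the monomorphisms and whose fibrant objects are the coCartesian $n$-fibrations. A map between fibrant objects is a weak equivalence if and only if it induces a weak equivalence in $\Strat_n$ on every fiber.
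\item The adjunctions $\Diag\dashv\Int$ and $\Dec\dashv\Stair$ are Quillen equivalences between $\LDbl(B)$ and $\coCart(B)$, with mutually inverse left derived functors.
\item For a left double $(\infty,n)$-fibration $\bE$, the staircase $\Stair\bE$ is a coCartesian $n$-fibration, the map $\psi:\Diag\bE\to\Stair\bE$ is a weak equivalence, and $\chi:\bE\to\Int\Stair\bE$ is a levelwise weak equivalence.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Existence.} Let $W$ be the class of maps that $\Dec$ sends to weak equivalences in $\LDbl(B)$. It satisfies two-out-of-three and is closed under retracts. It is accessible, as the preimage under a left adjoint of the weak equivalences of a combinatorial model category \cite[Proposition~2.5]{Bar10}. The monomorphisms in $W$ are closed under pushouts and transfinite composites, since $\Dec$ preserves monomorphisms and colimits. By Smith's theorem \cite[Theorem~1.7]{Bek00}, the class $W$ and the monomorphisms define a combinatorial model structure provided that every trivial fibration $f:X\to Y$ lies in $W$.

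Choose a section $s$ of $f$ and a homotopy $X\times I\to X$ over $Y$ from $sf$ to the identity. The inclusion $X\times\{0\}\to X\times I$ is left anodyne, hence in $W$ by Corollary~\ref{cor:criterion}. By two-out-of-three, so are the projection $X\times I\to X$, the inclusion of $X\times\{1\}$, the homotopy, and $sf$. Since $f$ is a retract of $sf$, it lies in $W$. The model structure is left proper because every object is cofibrant, and $\Dec$ is left Quillen by construction.

\emph{Fibrant objects.} By Corollary~\ref{cor:criterion}, every fibrant object is a coCartesian $n$-fibration. Conversely, let $X$ be a coCartesian $n$-fibration. Then $\Int X$ is fibrant by Proposition~\ref{prop:int}, and so $\Stair\Int X$ is fibrant. By Proposition~\ref{prop:second}, the object $QX$ is fibrant and $X$ is a retract of it. Hence $X$ is fibrant.

\emph{The equivalences.} By Proposition~\ref{prop:first}, the functor $\Diag$ preserves weak equivalences, so it is left Quillen. The same proposition gives $\mathbf L\!\Dec\circ\mathbf L\!\Diag\cong\id$. Proposition~\ref{prop:second} gives $\mathbf R\!\Stair\circ\mathbf R\!\Int\cong\id$, and passing to left adjoints we get $\mathbf L\!\Diag\circ\mathbf L\!\Dec\cong\id$. This proves (2).

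It follows that $\Int$ preserves and reflects weak equivalences between fibrant objects. A map between left double fibrations is a weak equivalence if and only if it is one levelwise, and, by the initial vertex condition, if and only if it is one in degree zero. As $(\Int X)_0=\coprod_bX_b$, this completes (1).

Finally, let $\bE$ be fibrant. Then $\Stair\bE$ is fibrant. By (2), the adjunct $\psi$ of the weak equivalence $\varepsilon$ is a weak equivalence, and hence so is the adjunct $\chi$ of $\psi$. Since $\chi$ is a map between fibrant objects, it is a levelwise weak equivalence.
\end{proof}

Over a nerve we also obtain a direct comparison with strict diagrams. Compare \cite{HM15} for $n=0$ and \cite{Sha20} for $n=1$.

\begin{corollary}
Let $C$ be a small category. For $F:C\to\Strat$, put $(\int F)_m=\coprod_{c_0\to\dots\to c_m}F(c_0)$. Then $F\mapsto\Diag\int F$ is a left Quillen equivalence from the projective model structure on $\Strat_n^C$ to $\coCart(NC)$.
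\end{corollary}

\begin{proof}
The functor $\int$ preserves colimits, monomorphisms and levelwise weak equivalences, so it is left Quillen. The diagram of fibers of $\int F$ is the composite of $F$ with the initial vertex map. Hence $\int$ induces an inverse to the equivalence $\St$ of Proposition~\ref{prop:straight}. Now compose with $\Diag$.
\end{proof}

\subsection{Symmetric monoidal objects}
For $k\geq0$, let $\mathcal J_k$ be the simplicial set with vertices $c,v_1,\dots,v_k$ and one edge $c\to v_i$ for each $i$. Let $\mathcal V_k=\{v_1,\dots,v_k\}$. Fix a set $\Phi$ of \emph{fans}, i.e., of maps $\mathcal J_k\to B$. A left double fibration $\bE$ is \emph{$\Phi$-special} if $\bE(\mathcal J_k)\to\bE(\mathcal V_k)$ is a weak equivalence for every fan in $\Phi$. A coCartesian $n$-fibration $X$ is \emph{$\Phi$-special} if the same holds for the maps $X(\mathcal J_k)\to X(\mathcal V_k)$.

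For $B=N\Fin$ and the fans formed by the $k$ inert maps $\langle k\rangle\to\langle1\rangle$, for $k\geq0$, these are the specialness conditions of \cite[\S\S2.2 and~3.5]{Dut26}.

\begin{theorem}\label{thm:special}
There are left Bousfield localizations $\LDbl(B)^\Phi$ and $\coCart(B)^\Phi$ whose fibrant objects are the $\Phi$-special fibrations. The adjunctions $\Diag\dashv\Int$ and $\Dec\dashv\Stair$ are Quillen equivalences between them, and both $\Int$ and $\Stair$ preserve and reflect $\Phi$-specialness. The two localizations present the $\infty$-category of functors $F:B\to\Cat_n$ such that $F(c)\to\prod_iF(v_i)$ is an equivalence for every fan in $\Phi$.
\end{theorem}

\begin{proof}
Let $\mathsf S$ be the set of maps $\mathcal V_k\boxtimes A\to\mathcal J_k\boxtimes A$, for the fans in $\Phi$ and the homotopy generators $A$. We localize $\LDbl(B)$ at $\mathsf S$ and $\coCart(B)$ at $\Diag\mathsf S$. By \eqref{eq:rmap}, a left double fibration is $\mathsf S$-local if and only if it is $\Phi$-special. A fibrant $X$ is $\Diag\mathsf S$-local if and only if $\Int X$ is $\mathsf S$-local. Since $(\Int X)(K)=X(K)$, this means that $X$ is $\Phi$-special. The assertion about $\Stair$ then follows from the weak equivalence $\chi$.

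A Quillen equivalence remains one after localizing at a set of maps and at its derived image \cite[Theorem~3.3.20]{Hir03}. This applies directly to $\Diag$. It applies to $\Dec$ because $\Dec\Diag\mathsf S$ is weakly equivalent to $\mathsf S$.

Finally, $\bE(\mathcal J_k)\to\bE(\{c\})$ is a trivial fibration, being an iterated fiber product of trivial fibrations. So $\bE(\mathcal J_k)\to\bE(\mathcal V_k)$ represents the map $F(c)\to\prod_iF(v_i)$ for $F=\St\bE$.
\end{proof}

For the inert fans of $N\Fin$, we obtain the $\infty$-category $\CMon(\Cat_n)$ of commutative monoids. For an $\infty$-operad $B=\mathcal O^\otimes$ and the fans of inert edges lying over the inert fans of $N\Fin$, we obtain the $\mathcal O$-monoids in $\Cat_n$ of \cite[\S2.4.2]{HA}.

\begin{proposition}
For every $\Phi$, including $\Phi=\varnothing$, the model categories $\LDbl(B)^\Phi$ and $\coCart(B)^\Phi$ are enriched over $\Strat_n$, with tensors given by products. The Quillen equivalence $\Diag\dashv\Int$ is enriched.
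\end{proposition}

\begin{proof}
We have $\Diag(A\times\bX)=A\times\Diag\bX$, and pushout-products of monomorphisms are monomorphisms. As all objects are cofibrant, it suffices to show that both tensors preserve weak equivalences in each variable. For $A\times\bX$, this is clear in the variable $A$. It holds in the variable $\bX$ because $A\times-$ is left Quillen on $\Dbl(B)$ and sends the localizing maps to weak equivalences, by \eqref{eq:rmap}.

The front face of the first component defines a natural map $\Dec(A\times X)\to A\times\Dec X$. If $X$ lies over a simplex of $B$, this is a weak equivalence by Proposition~\ref{prop:dec}, since $\bT(A\times X)=A\times\bT X$. By Lemma~\ref{lem:cells}, it is a weak equivalence for all $X$. As $\Dec$ preserves and reflects weak equivalences, the claim for $A\times X$ follows.
\end{proof}

\subsection{CoCartesian edges and the total space}
We now relate coCartesian $n$-fibrations to the familiar notions. Given $\pi:X\to B^\sharp$, call an edge $e$ of $X$ \emph{$\pi$-coCartesian} if the following holds. Take the maps (a) with $k=0$ and $q\geq2$ and the maps (b) with $k=0$ and $q\geq3$, modified so that the edge $01$ is not thin. Then $\pi$ solves every lifting problem against these maps in which $01$ is sent to $e$. This condition only involves the thin simplices of $X$ of dimension at least $2$.

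\begin{proposition}\label{prop:classical}
Let $\pi:X\to B^\sharp$ be a coCartesian $n$-fibration.
\begin{enumerate}
\item An edge of $X$ is thin if and only if it is $\pi$-coCartesian, and all simplices of dimension $>n$ are thin.
\item The coCartesian $0$-fibrations are exactly the left fibrations, with all simplices thin. The coCartesian $1$-fibrations are exactly the coCartesian fibrations of \cite{HTT}, with the coCartesian edges and all higher simplices thin.
\item Let $n\geq1$, let $B$ be a quasi-category, and let $B^\natural$ be the $1$-complicial set in which the invertible edges and all higher simplices of $B$ are thin. Then $X\times_{B^\sharp}B^\natural\to B^\natural$ is a fibration between $n$-complicial sets.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The maps (c) are trivial cofibrations in $\coCart(B)$ by Corollary~\ref{cor:criterion}, and thin edges are $\pi$-coCartesian by definition. Let $e:x\to y$ be $\pi$-coCartesian, and choose a thin edge $e':x\to y'$ over $\pi(e)$. Filling horns $\Lambda^0[2]$ gives edges $u:y'\to y$ and $w:y\to y'$ in a fiber, with thin triangles $t$ and $t'$ exhibiting $ue'\simeq e$ and $we\simeq e'$.

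Fill the horn $\Lambda^0[3]$ with faces $d_3=t$, $d_2=s_1e'$ and $d_1=t'$. By (b), the remaining face is a thin triangle in the fiber exhibiting $wu\simeq\id$. Symmetrically, we get a thin triangle exhibiting $uw\simeq\id$. These two triangles and $s_1u$ form a horn $\Lambda^1[3]$ in the fiber. By (a) and (b), it extends to a map from $\Delta[3]_{\mathrm{eq}}$, so $u$ is thin by (d). Applying (b) with $k=1$ to $t$ shows that $e$ is thin.

(2) One direction follows from (1) and the horn criterion for coCartesian edges, dual to \cite[Remark~2.4.1.4]{HTT}. Conversely, left fibrations have Kan complexes as fibers. In a coCartesian fibration, the coCartesian edges in a fiber are its equivalences, and the extensions (b) with $q=2$ and $k<2$ hold by the dual of \cite[Proposition~2.4.1.7]{HTT}. The remaining lifting properties are immediate.

(3) Let $K\to L$ be an elementary anodyne extension, with $L$ a stratification of $\Delta[q]$, and let $L\to B^\natural$ be a map. We claim that Corollary~\ref{cor:criterion} applies. This was checked for (a) and (b) with $k<q$, and it is clear for (c). For (a) and (b) with $k=q$, the edge $q-1\to q$ is invertible in $B$ and $K_{\leq j}=L_{\leq j}$ for $j<q-1$. For (d), the edges between the last four vertices are invertible in $B$ and $K_{\leq j}=L_{\leq j}$ for $j\leq l$. Hence $X\times_{B^\sharp}B^\natural\to B^\natural$ has the right lifting property against all elementary anodyne extensions. Its source is therefore $n$-complicial, and it is a fibration by Lemmas~\ref{lem:anodyne} and~\ref{lem:path}.
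\end{proof}

\section{General models of \texorpdfstring{$(\infty,n)$}{(infinity,n)}-categories}\label{sec:models}

In this section, we determine when the definition of \cite{Dut26} gives the intended homotopy theory. Put $B=N\Fin$. Let $\mathbf M$ be a model category with terminal object $[0]$, and let $\mathbb B$ be the simplicial object of $\mathbf M$ with $\mathbb B_m=\coprod_{B_m}[0]$. The standing hypothesis of \cite[\S2]{Dut26} is:
\begin{enumerate}
\item[(A1)] $\mathbf M$ models $(\infty,n)$-categories, i.e., $\mathbf M[W^{-1}]\simeq\Cat_n$;
\item[(A2)] $\mathbb B$ is Reedy fibrant and its Segal maps are isomorphisms.
\end{enumerate}
Left double fibrations in $\mathbf M$ are the Reedy fibrations $\bE\to\mathbb B$ for which all initial vertex maps $\bE_m\to\bE_0\times_{\mathbb B_0}\mathbb B_m$ are weak equivalences \cite[\S2.3]{Dut26}. Specialness is defined by the inert fans, as above. Let $\SM(\mathbf M)$ be the full subcategory of $(\mathbf M^{\Delta^\op}_{/\mathbb B})[W^{-1}]$ spanned by the special left double fibrations. When $\mathbf M$ is left proper and combinatorial, this is the $\infty$-category underlying the model structure of \cite[\S2.6]{Dut26}.

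\subsection{The criterion}
For a set $S$, let $D(S)$ be the image in $\Cat_n$ of the coproduct $\coprod_S[0]$ formed in $\mathbf M$. The coproduct inclusions give a natural map $\gamma_S:S\to D(S)$ in $\Cat_n$. It is an equivalence exactly when $\coprod_S[0]$ is a homotopy coproduct.

By (A2) and \S\ref{subsec:complicial}, the $\infty$-category underlying $\mathbf M^{\Delta^\op}_{/\mathbb B}$ is $\Fun(\Delta^\op,\Cat_n)_{/D(B)}$. Pullbacks of fibrations between fibrant objects along maps from fibrant objects are homotopy pullbacks. Hence the left double fibrations span $\LFib(D(B))$, and their fibers are computed by pulling back along $\gamma:B\to D(B)$. As in the proof of Theorem~\ref{thm:special}, a left double fibration $\bE$ is special if and only if $\St\gamma^*\bE$ is a commutative monoid. We obtain the \emph{straightening functor}
\[
\St_{\mathbf M}=\St\circ\gamma^*:\SM(\mathbf M)\longrightarrow\CMon(\Cat_n),
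\qquad
(\St_{\mathbf M}\bE)\langle k\rangle=\bE_0(\langle k\rangle).
\]

\begin{theorem}\label{thm:models}
Let $\mathbf M$ be any model category satisfying \textup{(A1)} and \textup{(A2)}. Then $\St_{\mathbf M}$ is an equivalence if and only if $\coprod_{\mathbb N}[0]$ is a homotopy coproduct in $\mathbf M$. In particular, it is an equivalence if $[0]$ is cofibrant.
\end{theorem}

The necessity of the condition requires the following lemma.

\begin{lemma}\label{lem:discrete}
Assume \textup{(A1)} and \textup{(A2)}. On nonempty countable sets, the functor $D$ takes values in sets, and it preserves finite products and nonempty pullbacks.
\end{lemma}

\begin{proof}
\emph{Products.} There are infinitely many maps in $\Fin$ with target $\langle0\rangle$, and infinitely many with source $\langle0\rangle$. So for nonempty countable $S$ and $T$, the cospan $S\to*\leftarrow T$ is a retract of the Segal cospan $B_1\to B_0\leftarrow B_1$. By (A2), the functor $D$ sends the pullback of the latter to a pullback in $\Cat_n$. Hence $D(S\times T)\simeq D(S)\times D(T)$. In particular, $D$ transports operations on $S$, and the identities between them, to $D(S)$.

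\emph{Discreteness.} Every nonempty countable set is a retract of $\mathbb Z$, so it suffices to treat the abelian group object $G=D(\mathbb Z)$. We use an Eckmann--Hilton argument. Define $\mu:\mathbb Z^2\to\mathbb Z$ by $\mu(x,x)=x$ and $\mu(x,y)=0$ for $x\neq y$, so that $\mu(x,0)=\mu(0,x)=0$. It induces a functor $\mu_*:E\times E\to E$ on the endomorphism object $E=\Hom_G(0,0)$. Since $\mu_*$ respects composition, we have
\[
\mu_*(a,b)\simeq\mu_*(a,\id)\circ\mu_*(\id,b)\simeq\id,
\]
naturally in $a$ and $b$. On the other hand, $\mu_*$ restricts to the identity functor on the diagonal. Hence $E$ is contractible and, by translation, so is $\Hom_G(x,x)$ for every object $x$.

If there is a morphism $x\to y$ in $G$, then the functor $z\mapsto x-z+y$ turns it into a morphism $y\to x$. Both composites are endomorphisms, hence equivalent to identities. Thus every morphism of $G$ is invertible and every hom-object is empty or contractible, i.e., $G$ is a set.

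\emph{Pullbacks.} It remains to treat a nonempty equalizer $S_0$ of maps $f,g:S\to U$. Choose a retraction $r:S\to S_0$. Put $t(s,u,u')=r(s)$ if $u=u'$, and $t(s,u,u')=s$ otherwise. Then $t(s,fs,gs)=s$ and $t(s,u,u)=r(s)$. By these identities, every $x\in D(S)$ with $Df(x)=Dg(x)$ lies in the retract $D(S_0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:models}]
Each set $B_m$ is countably infinite. So if $\gamma_{\mathbb N}$ is an equivalence, then so is $\gamma:B\to D(B)$, and the result follows from Proposition~\ref{prop:straight}.

Conversely, suppose that $\St_{\mathbf M}$ is an equivalence. By Lemma~\ref{lem:discrete}, $D(B)$ is the nerve of a category $\mathcal D$. By Proposition~\ref{prop:straight}, the functor $\St_{\mathbf M}$ is restriction along $\gamma:\Fin\to\mathcal D$, defined on those $F:\mathcal D\to\Cat_n$ for which $F\gamma$ is a commutative monoid.

Let $Y$ be the nerve of the category of elements of the functor $\langle k\rangle\mapsto\mathbb F_2^k$ associated with the additive group $\mathbb F_2$. By Lemma~\ref{lem:discrete}, the map $D(Y)\to D(B)$ corresponds to a set-valued functor $F$ on $\mathcal D$. The restriction $F\gamma$ is the commutative monoid given by the additive group of the $\mathbb F_2$-algebra $R=D(\mathbb F_2)$. The endomorphism monoid of $\gamma\langle1\rangle$ is $D(\mathbb F_2)=R$, and it acts on $F\gamma\langle1\rangle=R$ by multiplication.

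We first show that $R=\mathbb F_2$. Suppose that $R=0$. For nonempty countable $S$, consider the operation $c:\mathbb F_2\times S\times S\to S$ with $c(0,x,y)=x$ and $c(1,x,y)=y$. It shows that $D(S)$ is a point. Then $\mathcal D$ is the terminal category, and $\St_{\mathbf M}$ is not essentially surjective. So $R\neq0$. Since $\St_{\mathbf M}$ is full, every additive endomorphism of $R$ extends to an endomorphism of $F$, and hence commutes with multiplication by elements of $R$. An additive endomorphism killing $1$ is therefore zero, which forces $R=\mathbb F_2$.

Every nonempty finite set is a retract of a power of $\mathbb F_2$. Hence $\gamma_S$ is bijective for all such $S$, and consequently $\gamma_{\mathbb N}$ is injective.

To prove surjectivity, let $F'\subseteq F$ be the subfunctor generated by the sets $F\gamma\langle k\rangle$. Then $F'\gamma=F\gamma$, so $F'=F$, as $\St_{\mathbf M}$ is conservative. Define $u:\mathbb N\to Y_0$ by $u(k)=(1,\dots,1)\in\mathbb F_2^k$, and let $w:Y_0\to\mathbb N$ count nonzero coordinates, so that $wu=\id$. Let $\omega\in D(\mathbb N)$. Since $F'=F$, the vertex $Du(\omega)$ is the target of an edge $z$ of $D(Y)$ whose source lies over some $\gamma\langle k\rangle$. By Lemma~\ref{lem:discrete}, we have $z\in D(Z)$, where $Z$ is the set of edges of $Y$ with source over $\langle k\rangle$. The target of an edge in $Z$ has at most $k$ nonzero coordinates. Hence $\omega=Dw\,Du(\omega)$ lies in $D(\{0,\dots,k\})=\{0,\dots,k\}$.
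\end{proof}

\subsection{A model in which the criterion fails}

\begin{example}\label{ex:counter}
Let $\mathbf M$ be the category of pairs $(X,P)$, where $X$ is a stratified set and $P$ is a set of at most one vertex of $X$. A map $(X,P)\to(X',P')$ is a map $f:X\to X'$ with $f(P)\subseteq P'$. This category is locally presentable, as it is a small orthogonality class in the category of stratified sets equipped with an indexed family of vertices.

Call $f$ a weak equivalence or a fibration if it is one in $\Strat_n$. Call it a cofibration if it is a monomorphism with $f(P)=P'$. These classes form a model structure. Indeed, lifts against cofibrations in $\Strat_n$ automatically preserve the chosen vertex, and a factorization in $\Strat_n$ gives one in $\mathbf M$ if the middle object is equipped with the image of $P$. The model structure is generated by the generating cofibrations and trivial cofibrations of $\Strat_n$, taken with $P=\varnothing$. It is left proper, since pushouts along cofibrations are computed in $\Strat$. The forgetful functor creates weak equivalences, and its left adjoint $X\mapsto(X,\varnothing)$ has the identity as unit. So the two form a Quillen equivalence, and (A1) holds.

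The terminal object is $[0]=(\Delta[0],\{0\})$, and it has at most one map to any object. Hence every nonempty coproduct of copies of $[0]$ is $[0]$. Thus $\mathbb B$ is the terminal simplicial object, and (A2) holds. For a left double fibration $\bE$, we have $\bE_0(\langle0\rangle)=\bE_0$, so specialness in arity $0$ forces $\bE_0\simeq[0]$. Then $\bE_m\simeq[0]$ for all $m$. Therefore $\SM(\mathbf M)$ is the trivial $\infty$-category, although $\mathbf M$ satisfies all the hypotheses of \cite[\S2]{Dut26}.
\end{example}

\appendix
\section{Proof of the extension lemma}\label{app}

In this appendix, we prove Lemma~\ref{lem:matching} by the standard method of pairing each missing simplex with one of its faces or cofaces; compare \cite{Mos20}.

\begin{proof}[Proof of Lemma~\ref{lem:matching}]
A nondegenerate simplex of $\cP[q]$ is a strict chain $x_0<\dots<x_p$, with $x_i=(v_i,h_i)$. Call it \emph{missing} if it does not lie in $\cE[q]\cup\partial\cP[q]$, i.e., if its coordinates exhaust $[q]$ and $v_p>h_0$. Label each step of the chain by $\mathsf H$ if only $h$ changes, by $\mathsf V$ if only $v$ changes, and by $\mathsf O$ otherwise.

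A chain with word $\mathsf V^a\mathsf H^b$ contains the vertex $(v_p,h_0)$, so it is not missing. Hence the word of a missing chain has exactly one of the forms
\[
\mathsf V^a\mathsf H^b\,\mathsf O\,\mathsf w\quad\text{(\emph{lower})},
\qquad\qquad
\mathsf V^a\mathsf H^b\,\mathsf H\mathsf V\,\mathsf w\quad\text{(\emph{upper})},
\]
with $a,b\geq0$ and $\mathsf w$ an arbitrary word. The \emph{pivot} of an upper chain is the vertex $x_k$, with $k=a+b+1$, between the displayed letters $\mathsf H\mathsf V$. Deleting the pivot changes neither the endpoints nor the sets of $v$- and $h$-coordinates. It is a bijection from upper to lower missing chains, whose inverse inserts $(v,h')$ into the first $\mathsf O$-step $(v,h)<(v',h')$. We call corresponding chains \emph{partners}.

Let $c(\tau)$ be the number of distinct $v$-coordinates of a chain $\tau$ plus the number of its distinct $h$-coordinates. Order the upper missing chains by increasing $c$, then by increasing length, and then by decreasing $\sum_i(h_i-v_i)$, breaking ties arbitrarily. Let $\tau$ be an upper missing chain with pivot $x_k$, and let $j\neq k$. We claim that if $d_j\tau$ is missing, then it is an earlier upper chain or the partner of one.

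This is clear if $c(d_j\tau)<c(\tau)$. Otherwise, $x_j$ shares its $v$-coordinate with one neighbor and its $h$-coordinate with the other, so it lies between letters $\mathsf H\mathsf V$ or $\mathsf V\mathsf H$. If $j\geq k+2$, then $d_j\tau$ is upper and shorter than $\tau$. If $j\leq k+1$, then these letters are $\mathsf V\mathsf H$, and $j$ is $a$ or $k+1$. In that case, the word of $d_j\tau$ begins with $\mathsf V^{a-1}\mathsf O$ or with $\mathsf V^a\mathsf H^{b+1}\mathsf O$, so $d_j\tau$ is lower. Its partner is obtained from $\tau$ by replacing $x_j=(v_{j+1},h_{j-1})$ with $(v_{j-1},h_{j+1})$. This preserves $c$ and the length, and it increases $\sum_i(h_i-v_i)$, which proves the claim.

Now adjoin the upper missing chains $\tau$, together with their partners $d_k\tau$, in the chosen order. By the claim, each stage is a subcomplex, and $\tau$ meets the previous stage exactly in the horn $\Lambda^k[p]$, where $0<k<p$. Since $v_{k-1}=v_k$, every face of $\tau$ containing $x_{k-1}$ and $x_k$ is thin. So $\tau$ can be attached by a pushout of $\Lambda^k[p]\to\Delta^k[p]$.

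If $d_k\tau$ is not thin in $\cP[q]$, this produces the inherited stratification. If it is thin, then so is $d_{k-1}\tau$, which has the same $v$-coordinates, and so is $d_{k+1}\tau$, which contains $x_{k-1}$ and $x_k$. A pushout of $\Delta^k[p]'\to\Delta^k[p]''$ then makes $d_k\tau$ thin. Hence the inclusion is a finite composite of pushouts of maps (a) and (b) with $0<k<p$.
\end{proof}

\end{document}
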